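\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Kakeya-Type Sets from a Quadratic Recursion]{Construction of Kakeya-Type Sets in $\mathbb{R}^2$ by a Quadratic Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hagelstein, Radillo-Murguia, and Stokolos that the maximal operator associated to a separated set of directions of infinite lacunary value is unbounded on $L^p(\R^2)$ for $1\le p<\infty$. Two families of lines are interlaced along randomly shifted stripes, and both of the required area estimates are read off from the recursion $p_{n+1}=p_n-xp_n^2$. The separation hypothesis is not used.
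\end{abstract}
\maketitle

\section{Introduction}

This note concerns the maximal operator $M_\Omega$ that averages a function on the plane over rectangles pointing in a given set of directions $\Omega$. When all directions are allowed, the constructions of Nikodym \cite{N} and of Busemann and Feller \cite{BF} show that $M_\Omega$ is bounded on no $L^p(\R^2)$ with $p<\infty$. Bateman and Katz \cite{BK} reached the same conclusion for the ternary Cantor set by assigning slopes to tubes at random. Bateman \cite{Ba} stated it for every $\Omega$ whose dyadic tree has infinite splitting number. Hagelstein, Radillo-Murguia, and Stokolos \cite{HRS} found a gap in his argument and proved the result under an additional separation condition. They later showed that without this condition the dyadic sticky maps of \cite{Ba} may all fail \cite{HRS2}.

Two recent works dispense with separation. The monograph of Kroc, Lee, and Pramanik \cite{KLP}, which follows \cite{KP}, does so by pruning the tree and developing a new notion of stickiness on compressed trees. The preprint \cite{Conv} gives a deterministic construction in the setting of convex bases. Thus neither the theorem below nor the removal of its separation hypothesis is new. Our contribution is the proof.

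The argument of \cite{HRS} requires two unrelated estimates for a random union of tubes. One is a lower bound of order $(\log N)/N$ for the area near the vertical axis, quoted from \cite{Ba}. The other is an upper bound of order $1/N$ farther away, obtained by comparison with percolation on an auxiliary tree, to which the results of Lyons \cite{L} apply. We replace both by one calculation. We build a random union of lines that contains the point $(x,y)$ with probability almost exactly $p_n(x)$, where $p_0=1$ and $p_{n+1}=p_n-xp_n^2$. Since $p_n(x)$ is comparable to $1/(1+nx)$, the two estimates follow by integrating in $x$.

The random assignment of slopes and the comparison of $(\log n)/n$ with $1/n$ are ideas of \cite{BK,Ba}. Passing to a subtree to gain Euclidean separation, and working at scales dictated by that separation, are ideas found in \cite{KP,KLP}. Critical percolation was used earlier for projections of random Cantor sets by Peres and Solomyak \cite{PS}, and estimating a quadratic recursion through reciprocals is the classical device for critical branching processes \cite{AN}. No result from these works is needed in the proof.

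Section \ref{s2} fixes terminology, states the main theorem, and derives it from two lemmas. These are proved in Section \ref{s3}. Section \ref{s4} contains an example that explains the choice of stripes, and Section \ref{s5} contains closing remarks.

\section{Terminology and Statement of Main Theorem}\label{s2}

As in \cite{HRS}, we identify $\Omega$ with a nonempty set of slopes in $[0,1]$ and put
$$M_\Omega f(z)=\sup_{R\ni z}\frac1{|R|}\int_R|f|,$$
where $R$ runs over the open rectangles having a longest side with slope in $\Omega$.

The closed dyadic subintervals of $[0,1]$ form a binary tree in which the children of an interval are its two halves. Those that meet $\Omega$ form a subtree $\T_\Omega$. An interval \emph{splits} in a subtree if both of its halves belong to that subtree. A subtree is \emph{lacunary of order $0$} if it is a single ray, finite or infinite, starting at $[0,1]$. It is \emph{lacunary of order $N$} if its splitting vertices lie in a lacunary tree of order $N-1$ and it has no lower order. The \emph{lacunary value} of $\Omega$ is the supremum of the orders of the lacunary subtrees of $\T_\Omega$. Finally, a subtree is \emph{$\eta$-separated} if any two splitting vertices lying in opposite halves of a splitting vertex $I$ are at distance at least $\eta|I|$.

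The main theorem of \cite{HRS} is the following.

\begin{thm}\label{t1}
Suppose that for some $\eta>0$ and every natural number $N$ the tree $\T_\Omega$ has an $\eta$-separated subtree that is lacunary of order $N$. Then $M_\Omega$ is unbounded on $L^p(\R^2)$ for every $1\le p<\infty$.
\end{thm}

We prove a quantitative statement in which $\eta$ does not appear.

\begin{thm}\label{t2}
Let $n\ge5$, and suppose that $\T_\Omega$ has a lacunary subtree of order greater than $n(n+2)$. Then there are bounded sets $K_1,K_2\subset\R^2$ of positive measure such that
$$|K_1|\ge\tfrac15\log(n/4)\,|K_2|\qquad\text{and}\qquad M_\Omega\chi_{K_2}\ge\tfrac12\ \text{ a.e. on }K_1.$$
\end{thm}

Theorem \ref{t1} follows at once, since under its hypothesis $n$ is arbitrary and
$$\|M_\Omega\chi_{K_2}\|_p^p\ge 2^{-p}|K_1|\ge 2^{-p}\cdot\tfrac15\log(n/4)\,\|\chi_{K_2}\|_p^p.$$

Let $\T_0=\T_\Omega$, and let $\T_{k+1}$ consist of the splitting vertices of $\T_k$ together with their ancestors. These trees decrease with $k$, and each nonempty one contains $[0,1]$.

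\begin{lem}\label{l1}
Let $k,m\ge0$. Every $Q\in\T_{k+m+2}$ contains two intervals $Q_0,Q_1\in\T_k$, with $Q_0$ to the left of $Q_1$, such that
$$|Q_0|+|Q_1|\le2^{-m}\dist(Q_0,Q_1).$$
\end{lem}

To a step function $\sigma:\R\to\Omega$ we associate the union of lines
$$K_\sigma=\{(x,\,b+\sigma(b)x): x,b\in\R\}.$$
Our step functions have finitely many jumps in each bounded interval. The random ones take values in a fixed finite set and are Borel functions of $b$ and of finitely many random parameters. As $(x,y)\in K_\sigma$ exactly when $\sigma(y-sx)=s$ for one of these values $s$, Fubini's theorem applies to $\chi_{K_\sigma}$.

For $0\le x\le\frac12$ define
$$p_0(x)=1,\qquad p_{n+1}(x)=p_n(x)-x\,p_n(x)^2.$$
Then $0<p_n\le1$, and $1/p_{n+1}-1/p_n=x/(1-xp_n)$ lies between $x$ and $2x$. Hence
\begin{equation}\label{e1}
\frac1{1+2nx}\le p_n(x)\le\frac1{1+nx}.
\end{equation}

\begin{lem}\label{l2}
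Let $n,m\ge0$ and $Q\in\T_{n(m+2)}$. There is a random step function $\sigma:\R\to\Omega\cap Q$ such that
$$\bigl|\Pr\bigl((x,y)\in K_\sigma\bigr)-p_n(x)\bigr|\le n2^{-m}\qquad(0\le x\le\tfrac12,\ y\in\R).$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that $\T_k\ne\emptyset$ and $\T_{k+1}=\emptyset$. Then $\T_k$ is a single ray, so $\T_{k-1}$ has lacunary order at most $1$, and so on down to $\T_0$, which has order at most $k$. Every subtree of $\T_0$ then has order at most $k+1$. Our hypothesis therefore gives $[0,1]\in\T_{n(n+2)}$.

Apply Lemma \ref{l2} with $Q=[0,1]$ and $m=n$, so that the error is $n2^{-n}\le1/n$. Set
$$K_1=K_\sigma\cap\bigl((0,\tfrac14)\times(0,1)\bigr),\qquad K_2=K_\sigma\cap\bigl((\tfrac14,\tfrac12)\times(0,2)\bigr).$$
By Fubini's theorem and \eqref{e1},
\begin{align*}
\E|K_1|&\ge\int_0^{1/4}\frac{dx}{1+2nx}-\frac1{4n}=\frac{\log(1+n/2)-1/2}{2n}\ge\frac{\log(n/4)}{2n},\\
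\E|K_2|&\le\frac12\Bigl(\frac4n+\frac1n\Bigr)=\frac5{2n}.
\end{align*}
We may thus fix a realization of $\sigma$ with $|K_1|\ge\frac15\log(n/4)|K_2|$. Both sets have positive measure, as $\sigma$ is constant on some subinterval of $(0,1)$.

Off a countable union of lines, each $z\in K_1$ lies on a line $\ell$ with slope $\sigma(b)$ and intercept $b$, where $\sigma$ is constant near $b$. So $K_\sigma$ contains a strip around $\ell$. Since $0\le\sigma(b)\le1$, the heights of $\ell$ over $[\frac14,\frac12]$ lie in $(0,2)$. Let $R$ be a thin open rectangle whose long axis is the part of $\ell$ over $(0,\frac12)$. Then $z\in R$, and $|R\cap K_2|/|R|\to\frac12$ as the width of $R$ tends to $0$. Hence $M_\Omega\chi_{K_2}(z)\ge\frac12$.
\end{proof}

\section{Proofs of Lemmas \ref{l1} and \ref{l2}}\label{s3}

\begin{proof}[Proof of Lemma \ref{l1}]
Any $I\in\T_{j+1}$ contains an interval that splits in $\T_j$. Choose one, and call its halves the \emph{successors} of $I$. They belong to $\T_j$ and have the same length, which is at most $|I|/2$.

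Taking successors twice, starting from $Q$, gives nonoverlapping intervals $I_1,I_2,I_3,I_4\in\T_{k+m}$, listed from left to right, with $|I_1|=|I_2|$ and $|I_3|=|I_4|$. Therefore
$$|I_1|+|I_4|=|I_2|+|I_3|\le\dist(I_1,I_4).$$
Now replace each of $I_1$ and $I_4$ by a successor, $m$ times in a row. Each step at least halves their lengths and does not reduce their distance.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
Fix $m$ and induct on $n$. For $n=0$, let $\sigma$ be a constant in $\Omega\cap Q$, so that $K_\sigma=\R^2$.

Let $Q\in\T_{(n+1)(m+2)}$, and take $Q_0,Q_1\in\T_{n(m+2)}$ from Lemma \ref{l1}. Let $\sigma_0,\sigma_1$ be independent random step functions given for $Q_0,Q_1$ by the inductive hypothesis. Write $(a_0,a_1)$ for the gap between $Q_0$ and $Q_1$, and $d=a_1-a_0$. Color $\R$ with half-open intervals of length $d/2$, alternately in the colors $0$ and $1$, and translate the coloring by an amount uniformly distributed in $[0,d)$ and independent of $\sigma_0,\sigma_1$. With $c(b)$ denoting the color of $b$, define
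$$\sigma(b)=\sigma_{c(b)}(b).$$

Fix $z=(x,y)$ with $0\le x\le\frac12$. The lines through $z$ with slope in $Q_i$ have their intercepts in an interval $B_i$ of length $x|Q_i|$, which contains $b_i=y-a_ix$. The color changes are $d/2$ apart, so $c$ is constant on each of $B_0$ and $B_1$ outside an event of probability at most
$$\frac{x(|Q_0|+|Q_1|)}{d/2}\le2^{-m}.$$
Outside that event, $z\in K_\sigma$ if and only if at least one of the events
$$A_i=\{z\in K_{\sigma_i}\text{ and }c(b_i)=i\},\qquad i=0,1,$$
occurs. Consequently
\begin{equation}\label{e2}
|\Pr(z\in K_\sigma)-\Pr(A_0\cup A_1)|\le2^{-m}.
\end{equation}

Each event $\{c(b_i)=i\}$ has probability $\frac12$. Since $b_0-b_1=xd\le d/2$, both occur exactly when $(b_1,b_0]$ contains a change from color $1$ to color $0$. Such changes are $d$ apart, so this has probability $x$. Writing $q_i=\Pr(z\in K_{\sigma_i})$, we obtain by independence
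$$\Pr(A_0\cup A_1)=\Phi(q_0,q_1),\qquad\text{where }\ \Phi(u,v)=\frac{u+v}2-xuv.$$
Both partial derivatives of $\Phi$ lie in $[0,\frac12]$ on $[0,1]^2$, and $\Phi(p_n,p_n)=p_{n+1}$. By the inductive hypothesis,
$$|\Phi(q_0,q_1)-p_{n+1}(x)|\le\tfrac12|q_0-p_n(x)|+\tfrac12|q_1-p_n(x)|\le n2^{-m}.$$
Together with \eqref{e2}, this completes the induction.
\end{proof}

\section{An example}\label{s4}

Two slopes suffice to show why separation plays no role. Consider $\frac12-\delta$ and $\frac12+\delta$, with $\delta$ small. Their smallest common dyadic interval is $[0,1]$, so a dyadic sticky map chooses between them once on each half of $[0,1]$. If it makes different choices, the two resulting strips overlap at abscissa $x>0$ in a length of at most $2\delta x$, and almost no area is saved. This effect underlies the example in \cite{HRS2}.

If the two slopes instead alternate on intervals of length $\delta$, which is half of their gap, then the vertical section of $K_\sigma$ at $x\in[0,\frac12]$ has density exactly $1-x=p_1(x)$, however small $\delta$ is. Lemma \ref{l1} allows the same computation at every stage, because each of the two groups of slopes is nearly a single point when compared with the gap between them.

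\section{Concluding remarks}\label{s5}

For $\T_\Omega$ containing a lacunary subtree of large order $N$, Theorem \ref{t2} with $n$ comparable to $\sqrt N$ gives $|K_1|\gtrsim(\log N)|K_2|$. This is the rate obtained in \cite{HRS}, now with an absolute constant. Since the test functions are characteristic functions, $M_\Omega$ is not even of restricted weak type $(p,p)$, for any $1\le p<\infty$, when $\Omega$ has infinite lacunary value. This covers the model set proposed at the end of \cite{HRS}, in agreement with \cite{KLP,Conv}.

The proof uses no lower bound from \cite{Ba}, no pairwise intersection estimates for tubes, no auxiliary tree attached to a point, no percolation theorem, and no theory of sticky or compressed trees. Our description of \cite{KLP} rests on its introduction, and that of \cite{Conv} on excerpts, so we have compared proofs step by step only with \cite{HRS}.

What remains of percolation is the recursion itself. The number of indices $i$ with $c(b_i)=i$ equals $0$, $1$, or $2$ with probabilities $x$, $1-2x$, and $x$. The quantity $p_n(x)$ is the probability that the critical branching process with this offspring law survives $n$ generations. The variance of the law is $2x$, and the logarithmic gain comes from integrating its reciprocal.

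\end{document}
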